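\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assertion}{Assertion}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{subsection}

\title{Bott integrability of tight contact structures\\ on three-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A.\,T.~Fomenko and H.~Zieschang \cite{FZ} showed that the closed isoenergy surfaces of Hamiltonian systems with two degrees of freedom and a Bott integral are graph manifolds. An energy level of contact type carries a contact structure as well, and one can ask which contact structures are compatible with integrability. This problem was taken up by H.~Geiges, J.~Hedicke and M.~Sa\u{g}lam. A contact structure $\xi$ on a closed 3-manifold is called \textit{(Bott) integrable} if the Reeb flow of some contact form defining $\xi$ preserves a Morse--Bott function.

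\begin{theorem}[Geiges, Hedicke, Sa\u{g}lam \cite{GHS2}]\label{T:ot}
An overtwisted contact structure is integrable if and only if the Poincar\'e dual of its Euler class is represented by a graph link. On a Seifert manifold this is always the case.
\end{theorem}

Much less was known about tight structures. By \cite{GHS1}, the $S^1$-invariant structures on Seifert manifolds are integrable, and so are all structures on $S^3$, $\mathbb{R}P^3$, $S^1\times S^2$ and $T^3$. The case of general lens spaces was left open there. The non-integrable tight examples collected in \cite{GHS1} rest on entropy. An integrable flow has zero topological entropy \cite{Pa}, whereas all Reeb flows on, for instance, the unit cotangent bundle of a hyperbolic surface have positive entropy \cite{MS}.

We give a necessary and sufficient condition in the tight case. Let $\Pi$ be a pair of pants. A \textit{connection block} is the manifold $\Pi\times S^1$ with a contact structure $\ker(d\varphi+\beta)$, where $\beta$ is a 1-form on $\Pi$ with $d\beta>0$. We count $S^3$ and $S^1\times S^2$ among the lens spaces.

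\begin{theorem}\label{T:main}
Let $\xi$ be a tight contact structure on a closed 3-manifold $M$.

1) $\xi$ is integrable if and only if all prime summands of $(M,\xi)$ are integrable.

2) If $M$ is a lens space or a torus bundle over the circle, then $\xi$ is integrable.

3) On any other prime $M$, the structure $\xi$ is integrable if and only if $M$ contains finitely many disjoint connection blocks whose complement consists of thickened tori and solid tori, and the meridian of each solid torus meets the fibre of the adjacent block at least twice. Nothing further is required of $\xi$ on the complement.
\end{theorem}

Connection blocks are in turn recognized by the usual invariants of convex surface theory: twisting number, boundary slopes and signs (Assertion \ref{A:recognition}). This gives explicit answers for large classes of manifolds, collected in Table \ref{Tab}.

\begin{theorem}\label{T:finite}
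Every contact structure on a closed 3-manifold with finite fundamental group is integrable. In particular, it has a Reeb flow of zero topological entropy.
\end{theorem}

For finite fundamental groups this answers the question of which contact 3-manifolds have Reeb flows of zero entropy \cite[Remark 1.7]{AP}. In higher dimensions the entropy statement fails even for spheres \cite{AM}.

Let $e(M)$ be the rational Euler number of a Seifert manifold, with $e=-1$ for the Hopf fibration. An \textit{untwisted fibre} is a Legendrian regular fibre whose contact framing equals the framing given by the fibration.

\begin{theorem}\label{T:twist}
Let $\xi$ be a tight contact structure on a closed 3-manifold $M$.

1) Suppose that a family of convex tori, possibly empty, cuts $M$ into Seifert pieces with orientable bases, each containing an untwisted fibre. Then $\xi$ is integrable.

2) Let $M$ be a Seifert manifold over an orientable hyperbolic orbifold, with $e(M)\ge0$. Then $\xi$ is integrable if and only if some Seifert fibration of $M$ has an untwisted fibre.
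\end{theorem}

For example, the Brieskorn sphere $-\Sigma(2,3,6m-1)$, $m\ge2$, has $m(m-1)/2$ tight structures, none with an untwisted fibre \cite{GV}. So none of them is integrable. Finally, finiteness in Theorem \ref{T:finite} cannot be weakened to polynomial growth, even for tight structures.

\begin{theorem}\label{T:nil}
There is a Stein fillable non-integrable contact structure on a closed Seifert manifold with virtually nilpotent fundamental group.
\end{theorem}

The method has a parallel in the Liouville analysis of the Kovalevskaya case on $so(4)$ by V.\,A.~Kibkalo \cite{Ki}, which develops \cite{BFR}. There the gluing of atoms is recovered from their uniquely defined $\lambda$-cycles, placed in one integer lattice. At a centre--centre point two such cycles form a basis, and only signs remain to be determined. A basic slice of a tight contact structure is described by data of the same kind: two dividing classes forming a basis, and a sign. We take the dividing classes as $\lambda$-cycles and build an integrable system from them. Three steps are needed:

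\begin{enumerate}
\item turn the dividing class of each convex torus into a contact circle action, and these actions into an integral (Assertions \ref{A:slice} and \ref{A:equiv});
\item reduce the molecule of an arbitrary integrable Reeb flow to the pieces required by the topology of $M$ (Assertion \ref{A:reduce});
\item compare the cycles of these pieces in a common lattice (Assertions \ref{A:recognition}--\ref{A:nil}).
\end{enumerate}

We rely on the classification results of E.~Giroux \cite{Gi1,Gi2} and K.~Honda \cite{H1,H2}. The passage from circle actions to an integral extends the $S^1$-invariant case of \cite{GHS1}, where connected sums of integrable flows were also constructed. The reduction in step 2 uses the moves of F.~Waldhausen \cite{Wa}.

\section{Statement of the problem}

\subsection{Tori, fibres and slopes}

Manifolds are oriented, and contact structures are positive and co-oriented. Reversing the co-orientation does not affect integrability. We put $S^1=\mathbb R/\mathbb Z$.

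A \textit{Lutz layer} is a thickened torus with $\xi=\ker(h_1(t)\,dx+h_2(t)\,dy)$. Its tori $t=\mathrm{const}$ are called \textit{linear}. The Reeb field of such a form is tangent to them. A neighbourhood of a regular level component of an integral of a Reeb flow is a Lutz layer \cite[Theorem 2.2]{GHS1}.

A torus $T$ with coordinates $(x,y)$ is \textit{standard} if the contact form restricts to a positive multiple of $\sin(2\pi ly)\,dx$. It is convex, with $2l$ dividing curves parallel to the $x$-circles. The class of these circles is the \textit{$\lambda$-cycle} $\lambda_T$. The $y$-circles are called rulings. The circles of singular points are Legendrian and have zero twisting relative to $T$.

Let $F$ be a compact oriented surface with boundary. On the $i$-th boundary torus of $F\times S^1$ we use the basis $(\lambda,\mu_i)$, where $\lambda$ is the fibre and $\mu_i$ is the oriented boundary circle of $F$. The class $q\mu_i+p\lambda$ has \textit{slope} $p/q$. For a form $d\varphi+\beta$ with $d\beta>0$, the boundary tori are linear, with characteristic slopes $s_i=-\int_{\mu_i}\beta$. Hence
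\begin{equation}\label{E:area}
\sum_i s_i=-\int_F d\beta<0 .
\end{equation}
All collections of slopes with negative sum occur. The same computation fixes the direction of rotation of a positive contact structure: \textit{slopes increase as one moves from the boundary into $F\times S^1$}.

A closed Seifert manifold with orientable base is obtained from some $F\times S^1$ by attaching solid tori with meridians of finite slopes $\rho_i$. Then $e(M)=\sum\rho_i$, and the denominators $a_i$ of the $\rho_i$ are the multiplicities. Fibrations are considered up to isotopy. The \textit{twisting} of a Legendrian regular fibre is its contact framing measured against the fibration. Stabilization lowers it by one, so if there is no untwisted fibre, then all twistings are negative.

\subsection{Results of E.~Giroux and K.~Honda}

We list the known facts to be used. For (F1)--(F4) see \cite[\S\S3--5]{H1}, \cite{Gi1} and \cite{Ge}. All contact structures in this list are tight.

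\begin{itemize}
\item[(F1)] A surface can be made convex while fixing Legendrian curves on it, including boundary curves, of non-positive twisting. The twisting of such a curve is then minus half the number of its intersections with the dividing set. A small isotopy realizes any foliation with the same dividing set, and makes any non-isolating curve Legendrian. In particular, every convex torus can be made standard. The oriented characteristic foliation determines the germ of $\xi$, so gluing along it is well defined. This last fact is proved by Moser's method and holds equivariantly for circle actions.

\item[(F2)] A \textit{basic slice} is a minimally twisting thickened torus with two dividing curves on each boundary component, whose classes form a basis of $H_1(T^2)$. For a fixed boundary foliation there are exactly two basic slices up to isotopy relative to the boundary. Their relative Euler classes are non-zero and opposite. Perturbing the boundary of the shortest Lutz layer with the given boundary directions produces a basic slice.

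\item[(F3)] Consider a thickened torus with convex boundary. If its boundary slopes differ, every rational slope on the closed arc between them, taken in the direction of rotation, occurs on a parallel convex torus with two dividing curves. Either no slopes outside this arc occur (\textit{minimal twisting}) or all slopes occur. A layer with different boundary slopes and two dividing curves on each side is a union of basic slices.

Suppose such a layer is minimally twisting and its slopes fill a finite interval. The relative Euler class of each of its slices is dual to $\pm(v'-v)$. Here $v,v'$ are the primitive dividing classes with positive $\mu_i$-coefficient, in order of increasing slope. This defines the \textit{sign} of the slice. The layer is universally tight exactly when all signs agree, and we then call it \textit{monochrome}. A monochrome layer is determined by its boundary and its sign, and its sublayers are monochrome with the same sign.

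\item[(F4)] A solid torus with two longitudinal dividing curves is a standard neighbourhood of a Legendrian knot, and is unique relative to the boundary. Stabilizing the knot splits off a basic slice, of either prescribed sign. Under repeated stabilization the dividing slopes tend to the meridian.

\item[(F5)] A \textit{vertical block} is a product $F\times S^1$ with convex boundary whose dividing curves are fibres. Suppose its boundary is standard, with the $x$-circles as fibres and with rulings bounding a section. Then the structure is isotopic, relative to the boundary, to an $S^1$-invariant one \cite[\S4]{H2}, \cite[\S4]{Gi2}.
\end{itemize}

We also use the results of V.~Colin \cite{Co} and of F.~Ding and H.~Geiges \cite{DG}. Connected sums and splittings along spheres preserve tightness, and the prime summands of a closed tight contact manifold are unique up to contactomorphism.

\section{Main results}

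\subsection{Choice of the $\lambda$-cycles}

\begin{lemma}\label{L:wave}
Let a linear torus in a Lutz layer have characteristic direction $\partial_x$ in linear coordinates $(x,y)$. Arbitrarily close to it there is a torus invariant under $\partial_x$ that is standard with $l=1$. For either co-orientation of $\xi$, standard coordinates can be chosen to give the same homology basis and the same circle action as $(x,y)$.
\end{lemma}

\begin{proof}
Near the torus $\xi=\ker(dy+\tau\,dx)$, where $\tau$ is a transverse coordinate. Take the embedded curve $\tau=\delta\sin2\pi u$, $y=y(u)$. Here $y(u+\frac12)=y(u)+\frac12$, the function $y$ is constant on short intervals around $0$ and $\frac12$, and $y'>0$ elsewhere. On this curve the form $dy/\tau$ is smooth and has integral zero, so it equals $dg$. On the torus over the curve the contact form is $\delta\sin(2\pi u)\,d(x+g)$. Thus $(x+g,u)$ are standard coordinates. For the opposite co-orientation shift $u$ by $\frac12$.
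\end{proof}

Let $s=(s_1,s_2,s_3)$ be rational with negative sum. Take a connection block with these slopes, extend it slightly, and replace its boundary by the tori of Lemma \ref{L:wave}. We denote the result by $P(s)$. Removing collars turns any connection block into some $P(s)$, and any $P(s)$ into a connection block.

\begin{assertion}\label{A:slice}
Let $B$ be a basic slice, of either sign, with standard boundary tori $T_0,T_1$. Then a linear torus cuts $B$ into halves $B_0\supset T_0$ and $B_1\supset T_1$, and each $B_j$ has a free circle action preserving $\xi$. This action is the $x$-translation on $T_j$, and a subgroup of $T^2$ on a Lutz collar of the linear torus.
\end{assertion}

\begin{proof}
Take the shortest Lutz layer whose characteristic direction turns from $\lambda_{T_0}$ to $\lambda_{T_1}$, and extend it slightly. Apply Lemma \ref{L:wave} at both ends, using the homology bases given by the coordinates of $T_0$ and $T_1$. Let $B'$ be the region between the two standard tori. A middle linear torus cuts $B'$ into halves invariant under the translations along $\lambda_{T_0}$ and $\lambda_{T_1}$ respectively.

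For each co-orientation of $B'$, the standard coordinates identify $\partial B$ with $\partial B'$ and match the oriented foliations. This identification is the identity on the homology of both tori, so it extends to a diffeomorphism $B\to B'$. We obtain two basic slice structures on $B$ with the given boundary foliation and opposite Euler classes. By (F2), one of them is isotopic to $\xi$ relative to the boundary.
\end{proof}

\begin{remark}
Two halves adjacent to the same torus $T$ form one invariant piece, whether or not the signs of their slices agree. So a change of sign, which destroys the $T^2$-symmetry, leaves the symmetry along $\lambda_T$. This is why virtually overtwisted structures can be integrable.
\end{remark}

\subsection{Frames}

\begin{definition}
A \textit{frame} of a closed connected $(M,\xi)$ is a finite family of disjoint connection blocks whose complement consists of solid tori and thickened tori. For lens spaces and torus bundles the empty family also counts as a frame. A non-empty frame is \textit{reduced} if the meridian of each solid torus has intersection number at least $2$, in absolute value, with the adjacent fibre.
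\end{definition}

\begin{assertion}\label{A:equiv}
For a tight $\xi$ on a closed connected $M$ the following are equivalent:

(a) $\xi$ is integrable;

(b) $(M,\xi)$ has a frame;

(c) a non-empty family of convex tori cuts $M$ into solid tori, thickened tori, vertical blocks and disjoint embedded blocks $P(s)$.
\end{assertion}

\begin{assertion}\label{A:reduce}
1) A tight manifold with a frame is a contact connected sum of tight manifolds with empty or reduced frames.

2) Property (c) is preserved by connected sums of tight manifolds.
\end{assertion}

\begin{remark}\label{R:main}
Theorem \ref{T:main} follows. In a reduced frame, unite each block with its adjacent solid tori. Either we obtain all of $M$, fibred over $S^2$ with three singular fibres, or we obtain irreducible Seifert pieces $N_j$ with incompressible boundary. In both cases $M$ is irreducible. Hence the summands in Assertion \ref{A:reduce}, other than spheres, are the prime summands of $(M,\xi)$. All three parts of the theorem now follow from Assertions \ref{A:equiv} and \ref{A:reduce}.
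\end{remark}

\subsection{Recognition of connection blocks}

Let $N=\Pi\times S^1$ be tight, with convex boundary. Assume that each boundary torus has two dividing curves, of finite slope $s_i$. The following normal form comes from the vertical annulus argument of \cite{EH}. Versions of it for closed manifolds appear in \cite{Gh,Ma}.

\begin{lemma}\label{L:core}
Suppose that $N$ has no untwisted fibre, and let $-n$ be the maximal twisting of a fibre.

1) $N$ is the union of a \emph{core} $C\cong\Pi\times S^1$ and three minimally twisting layers, possibly trivial, with slope intervals $[s_i,k_i/n]$. Each component of $\partial C$ has two dividing curves, and
\[
k_1=\lceil ns_1\rceil,\qquad k_2=\lceil ns_2\rceil,\qquad k_1+k_2+k_3=1 .
\]
If $n>1$, then also $k_3=\lceil ns_3\rceil$. The co-oriented contact manifold $C$, with its classes $\lambda,\mu_i$, depends only on $n,k_1,k_2$.

2) If $\sum s_i<0$, then $n$ is the least integer $m\ge1$ with $\sum\lceil ms_i\rceil\le1$.
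\end{lemma}

\begin{assertion}\label{A:recognition}
After an adjustment of its boundary foliation as in (F1), $N$ is a block $P(s)$, with the same classes $\lambda,\mu_i$ and either co-orientation, if and only if
\begin{enumerate}
\item $N$ has no untwisted fibre;
\item $s_1+s_2+s_3<0$;
\item the non-trivial layers of Lemma \ref{L:core} are monochrome with a common sign.
\end{enumerate}
\end{assertion}

\subsection{Seifert manifolds}

\begin{assertion}\label{A:euler}
Let $M$ be a Seifert manifold over an orientable hyperbolic orbifold, and let $\xi$ be tight and integrable. If no Seifert fibration of $M$ has an untwisted fibre, then $e(M)<0$.
\end{assertion}

\begin{assertion}\label{A:spherical}
Let $M$ fibre over $S^2$ with three singular fibres, where $\sum 1/a_i>1$. Then every tight structure on $M$ without an untwisted fibre has a frame.
\end{assertion}

\begin{assertion}\label{A:nil}
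Let $M_0$ be the Seifert manifold over $S^2$ with $(\rho_1,\rho_2,\rho_3)=(\frac13,\frac13,-\frac43)$. Up to contactomorphism and co-orientation, $M_0$ has only one integrable tight contact structure.
\end{assertion}

We deduce the remaining theorems from these assertions.

\begin{proof}[Proof of Theorem \ref{T:twist}]
In each Seifert piece choose disjoint fibred tori: one around each singular fibre, one around a regular fibre, and one parallel to each boundary component. A standard neighbourhood of an untwisted fibre contains arbitrarily many parallel untwisted fibres. So we may arrange that each torus contains one of them. Make the tori convex, keeping these fibres fixed. By (F1) the dividing curves miss the fibres, and hence are parallel to them. The piece is now cut into solid tori, thickened tori and a vertical block. Part 1 follows from Assertion \ref{A:equiv}.

In part 2 all Seifert fibrations of $M$ are isomorphic \cite[Theorem 3.8]{Sc}. Apply part 1 and Assertion \ref{A:euler}.
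\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}]
By Perelman's elliptization theorem, $M$ is a lens space or is as in Assertion \ref{A:spherical}; see \cite{Sc} for the list of spherical manifolds. Overtwisted structures are covered by Theorem \ref{T:ot}. Tight structures are covered by Theorem \ref{T:main} on lens spaces, by Theorem \ref{T:twist} if there is an untwisted fibre, and by Assertions \ref{A:spherical} and \ref{A:equiv} otherwise. The entropy vanishes by \cite{Pa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nil}]
The base $S^2(3,3,3)$ of $M_0$ is Euclidean and $e(M_0)=-\frac23$, so $M_0$ has Nil geometry. It bounds the star-shaped plumbing with central weight $-2$ and legs $(-3)$, $(-3)$, $(-2,-2)$. Legendrian surgery \cite{Go} gives two Stein structures on this plumbing. Their rotation numbers are $(1,1)$ and $(1,-1)$ on the two $(-3)$-spheres, and zero elsewhere.

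In the basis of spheres, in the order just listed, the classes dual to $c_1$ are
\[
\left(-1,-\tfrac23,-\tfrac23,-\tfrac23,-\tfrac13\right)\quad\text{and}\quad\left(0,-\tfrac13,\tfrac13,0,0\right).
\]
So $c_1^2$ equals $-\frac43$ and $-\frac23$ respectively. Gompf's invariant $c_1^2-2\chi-3\sigma$ therefore distinguishes the two tight boundary structures, regardless of co-orientation. By Assertion \ref{A:nil}, one of them is not integrable.
\end{proof}

\begin{remark}
Theorem \ref{T:main} applies to all closed tight manifolds. Outside the classes of Table \ref{Tab} we do not convert it into an explicit list of contact structures.
\end{remark}

\section{Proofs of the assertions}

\subsection{Proof of Assertion \ref{A:equiv}}

\subsubsection{From an integral to a frame}

Let $f$ be a Bott integral of the Reeb field $R$ of $\alpha$. Define $Y\in\xi$ by $i_Yd\alpha=-df$. The functions $e^t$ and $f$ commute on the symplectization $(\mathbb R\times M,d(e^t\alpha))$, and their Hamiltonian fields along $M$ are $R$ and $Y$. A singular leaf is an elliptic circle, a critical torus, a critical Klein bottle or a saddle leaf \cite{BF,GHS1}. Leaves of the first two kinds have solid tori or thickened tori as neighbourhoods. Near the others we find a circle action that preserves $\alpha$ and $f$ and is transverse to $\xi$.

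\begin{enumerate}
\item Near a saddle leaf there is a locally free Hamiltonian circle action preserving both functions (\cite{Zu}, \cite[Chapter 3]{BF}). Its generator $X$ preserves $d\alpha$ and commutes with $R$ and $Y$. So on each regular torus $X=aR+bY$ with constant $a,b$. By density, the function $\alpha(X)$ is invariant under $R$, $Y$ and $X$.

The form $L_X\alpha=i_Xd\alpha+d(\alpha(X))$ is therefore $X$-invariant. Its average over the action is zero, so it vanishes. The function $\alpha(X)$ is constant on the leaf, which is a connected union of finitely many orbits of $(R,Y)$. It is non-zero there, because $X$ is a non-zero multiple of $R$ on a critical circle.

\item On the double cover $T^2\times I$ of a neighbourhood of a critical Klein bottle, $f=\mathrm{const}\pm g^2$ for a regular integral $g$. The deck involution preserves $\alpha$ and changes the sign of $g$. Hence it normalizes the $T^2$-action given by the Liouville theorem, and it acts on the Lie algebra with eigenvalues $1$ and $-1$. The circle subgroup with eigenvalue $1$ descends. On the torus $g=0$ the form $\alpha$ is constant, non-zero and invariant under the involution. So it does not vanish on this circle.

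\item Take a thin saturated neighbourhood of a leaf of one of these two kinds, and make the action effective. Then $\alpha/\alpha(X)$ is a connection form with nowhere vanishing curvature. Remove invariant solid tori around the exceptional orbits. The base of the remainder is a disc, an annulus or a union of pairs of pants. Shrinking these pants slightly gives disjoint connection blocks.

The rest of $M$ consists of solid tori and thickened tori glued along boundary components. A connected union of such pieces is a solid torus, a thickened torus, a lens space or a torus bundle. This proves (a)$\Rightarrow$(b).
\end{enumerate}

For (b)$\Rightarrow$(c), shrink each block to some $P(s)$. If the frame is empty, take a convex Heegaard torus or a convex fibre.

\subsubsection{From a decomposition to an integral}

\begin{enumerate}
\item We first refine the decomposition (c). From each solid torus remove a standard neighbourhood of a Legendrian core. This neighbourhood is a vertical block over a disc, and the remainder is a thickened torus. A thickened torus with equal boundary slopes is a vertical block over an annulus. By (F3), any other thickened torus is a union of basic slices and two such blocks. So we may assume that all pieces are basic slices, vertical blocks or blocks $P(s)$. By (F1) we may also assume that all cutting tori are standard.

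\item Each vertical block has a free contact circle action that extends the $x$-translations of its boundary, up to sign. This is (F5), once the rulings bound a section.

To arrange that, use a collar $0\le t\le2\delta$ with contact form $\sin(2\pi ly)\,dx\pm\cos(2\pi ly)\,dt$. Consider the graph $t=\delta+g(y)$, where $|g|<\delta$ and $g$ vanishes near the zeros of the sine. It is invariant under $\partial_x$, and the form restricts to
\[
\sin(2\pi ly)\,\bigl(dx\pm\cot(2\pi ly)\,g'(y)\,dy\bigr).
\]
The integral $\oint\cot(2\pi ly)\,g'\,dy=2\pi l\oint g\,\sin^{-2}(2\pi ly)\,dy$ can be given any integer value. The graph is then standard, and its rulings differ from the original ones by any chosen multiple of the fibre.

\item Cut every basic slice along the linear torus of Assertion \ref{A:slice}. Cut every $P(s)$ along three linear tori near its boundary. Each standard torus now has a free contact circle action on either side, and on the torus both actions are the $x$-translation, up to sign. By the equivariant form of (F1), the two sides glue to a manifold with a smooth action, without changing the contactomorphism type of $(M,\xi)$.

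Thus $M$ is cut along linear tori only. Each piece is a circle bundle over a surface, with a vector field $X$, defined up to sign, that rotates the fibres and preserves $\xi$. In a Lutz collar of a cutting torus, the fields from both sides generate subgroups of $T^2$.

\item Choose a contact form $\alpha$ that is $T^2$-invariant on these collars, and average it over the rotation in each piece. Put $h=\alpha(X)$, which is defined up to sign. Then $dh=-i_Xd\alpha$. Hence $h^2$ is an integral of the Reeb flow on the piece. Moreover $dh\ne0$ wherever $h=0$, since $X$ is then a non-zero vector of $\xi$.

Move the cutting tori slightly, so that the functions $h$ from both sides are non-zero on them. Multiplying $\alpha$ by a positive invariant function multiplies $h$ by the same function. Choose this factor to depend only on $t$ near the cutting tori, and so that $\partial_th\ne0$ there. After a generic perturbation of the factor away from these tori and from $\{h=0\}$, the function $h^2$ is Morse on the part $\{h\neq0\}$ of each base.

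Then $h^2$ is Morse--Bott on each piece, because along $\{h=0\}$ it has a non-degenerate minimum. In a thin collar of each cutting torus, join the two functions $h^2$ by a Morse function of $t$. Every function of $t$ is an integral there. We have obtained a Bott integral on $M$.
\end{enumerate}
Assertion \ref{A:equiv} is proved.

\subsection{Proof of Assertion \ref{A:reduce}}

\begin{enumerate}
\item We use induction on the number of blocks. Suppose a solid torus $V$ is adjacent to a block $P$, and its meridian meets the fibre at most once. If it meets the fibre once, then $P\cup V$ is a thickened torus, and deleting $P$ from the family leaves a frame.

Otherwise the meridian is the fibre. Take an arc in $\Pi$ with both ends on the circle adjacent to $V$, separating the other two boundary circles. The annulus over this arc and two meridian discs form a sphere. It presents $P\cup V$ as a connected sum of two solid tori. Make the sphere convex, cut along it and attach standard balls. The result has one or two components. They are tight, and the remaining blocks form frames of them. The manifold $(M,\xi)$ is the connected sum of the two components, or of the single component and the tight $S^1\times S^2$. This proves part 1.

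\item Let $M_1$ and $M_2$ satisfy (c). In each $M_j$ take an invariant collar of a cutting torus, on a side that is not a block $P(s)$. Let $L_j$ be a Legendrian circle on its middle torus, parallel to the dividing curves and disjoint from them. Let $U_j$ be a standard neighbourhood of $L_j$. The collar with $U_j$ removed is a vertical block over $\Pi$. We form the connected sum inside $U_1$ and $U_2$, so it suffices to decompose $U_1\#U_2$.

Consider the tight structure supported by the open book with page $\Pi$ and trivial monodromy. It is the union of $P(-1,-1,-1)$ and three solid tori with meridian $\lambda$. Let $W$ be the union of this block and one of the solid tori. The sphere of step 1 presents $W$ as a connected sum of two tight solid tori with meridian $\lambda$ and dividing class $\mu_i-\lambda$. By (F4) they are standard neighbourhoods. Hence $U_1\#U_2\cong W$, which has the required form.
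\end{enumerate}
Assertion \ref{A:reduce} is proved.

\subsection{Proof of Lemma \ref{L:core}}

\begin{enumerate}
\item A boundary-parallel convex torus with two dividing curves of slope $p/q$, in lowest terms, can be made to carry a Legendrian fibre of twisting $-q$. By maximality, $q\ge n$ for every such torus. In particular the slope $\infty$ does not occur, and all boundary layers are minimally twisting.

\item The boundary of a standard neighbourhood of a fibre of twisting $-n$ can be ruled by fibres of twisting $-n$. Pass disjoint convex tori $T_1,T_2$, parallel to the first two boundary components, through two of these fibres. Each fibre meets the dividing set in $2n$ points. This number is minimal, by Legendrian realization and the maximality of $-n$. So the slope of $T_i$ lies in $\frac1n\mathbb Z$ and is at least $s_i$. By (F3) we may replace $T_i$ by a torus with two dividing curves of slope $k_i/n$, where $k_i=\lceil ns_i\rceil$. By step 1 this fraction is in lowest terms.

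\item Rule $T_1$ and $T_2$ by fibres, and join two of them by a convex fibred annulus $A$. Its dividing set consists of $2n$ arcs running from one side to the other. Otherwise the core circle of $A$ could be realized with twisting greater than $-n$.

Let $C$ be a neighbourhood of $T_1\cup A\cup T_2$ with rounded edges. By edge rounding \cite[Lemma 3.11]{H1}, its third boundary component has slope $k_3/n$ with $k_3=1-k_1-k_2$, and its dividing set meets the fibre $2n$ times. By step 1 and (F3), $k_3/n\ge s_3$ and this fraction is in lowest terms. So there are two dividing curves.

The structure on $C$ is determined by the signed dividing sets of $T_1$, $T_2$ and $A$. Two choices for $A$ differ by a shift of the endpoints on $T_2$ by an even number of places. Such a shift is realized by sliding $T_2$ along the fibres. Hence $C$ depends only on $n,k_1,k_2$.

For $n>1$, every interval $[(k-1)/n,k/n]$ contains a point of $\frac1{n-1}\mathbb Z$. By step 1 the third layer contains no such interval, so $k_3=\lceil ns_3\rceil$.

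\item Let $\sum s_i<0$, and put $\nu(m)=\sum\lceil ms_i\rceil$. Clearly $\nu(n)\le\sum k_i=1$. Let $0<m<n$. By step 1, the interval $[s_i,k_i/n]$ misses $\frac1m\mathbb Z$. So $\lceil ms_i\rceil=\lceil mk_i/n\rceil$, and $mk_i/n$ is not an integer. The same holds for $n-m$. Therefore
\[
\nu(m)+\nu(n-m)=\sum_i(k_i+1)=4 .
\]
Both summands are less than $3$, since $\sum s_i<0$. Hence $\nu(m)=2$.
\end{enumerate}
Lemma \ref{L:core} is proved.

\subsection{Proof of Assertion \ref{A:recognition}}

\begin{enumerate}
\item We check the three conditions for $P(s)$. The second is \eqref{E:area}. Lift a connection block to $\widetilde\Pi\times S^1$, where $\widetilde\Pi$ is the universal cover. A compact disc in $\widetilde\Pi$ has an area-preserving embedding into the plane. So the part over it embeds, fibre to fibre, into $(\mathbb R^2\times S^1,\ker(d\varphi+r^2d\theta))$. This is the complement of a Hopf fibre in the standard $S^3$, and its $S^1$-factors are unknots with the Seifert framing. Hence the block is universally tight. An untwisted fibre would give a Legendrian unknot with $tb=0$, contrary to Bennequin's inequality.

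Enlarge $P(s)$ by Lutz collars to a block with smaller slopes. Each layer of $P(s)$, together with its added collar, is $\pi_1$-injective in the larger block. So it is universally tight, and hence monochrome. Its sign is that of the collar. All three collars, with their bases $(\lambda,\mu_i)$, are parts of the single Lutz layer $\ker(d\varphi+t\,dy)$, $t\in\mathbb R$. So the three signs agree. Reversing the co-orientation reverses this common sign.

\item Conversely, let $N$ satisfy the three conditions. By Lemma \ref{L:core}, $N$ and $P(s)$ have the same $n$ and $k_i$, and so have contactomorphic cores. Co-orient $P(s)$ so that the signs agree. By (F3) the contactomorphism extends over the three layers.
\end{enumerate}
Assertion \ref{A:recognition} is proved.

\subsection{Proof of Assertion \ref{A:euler}}\label{S:euler}

\begin{enumerate}
\item By Theorem \ref{T:main}, $M$ has a reduced frame. We claim that the fibrations of its blocks extend to a Seifert fibration of $M$. This is clear if one block has three adjacent solid tori.

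Otherwise consider the pieces $N_j$ of Remark \ref{R:main}. Their boundary tori are incompressible in $M$. The base of $M$ is hyperbolic, so after an isotopy these tori are unions of fibres of $M$ \cite{Wa}. The orbifold group of the base of $N_j$ is a free product of two non-trivial cyclic groups. Hence the centre of $\pi_1N_j$ is generated by the fibre $\lambda$ of the block. The fibre of $M$ is also central in $\pi_1N_j$, and it is primitive on each boundary torus. So it equals $\pm\lambda$ there. The fibrations of the $N_j$ therefore extend over the thickened tori. The resulting fibration is isomorphic to the given one \cite[Theorem 3.8]{Sc}.

\item Remove a thin invariant solid torus from one block, so that there is at least one solid torus. Choose a section outside the solid tori. Shrink the blocks slightly and make their boundaries convex by Lemma \ref{L:wave}. Slopes do not change when $\lambda$ and $\mu_i$ are both reversed. So by \eqref{E:area} the boundary slopes of each block have negative sum.

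Since there is no untwisted fibre, no fibred convex torus has slope $\infty$. Suppose a thickened torus joins two boundary components of slopes $s$ and $s'$. Their classes $\mu$ are opposite, so (F3) gives $-s'\le s$. If a solid torus with meridian $\rho$ is attached to a component of slope $s$, then (F3) and (F4) give $\rho<s$. Summing over the complement of the blocks, we obtain
\[
e(M)=\sum\rho<\sum_{\text{all boundary tori}}s<0 .
\]
\end{enumerate}
Assertion \ref{A:euler} is proved.

\subsection{Proof of Assertion \ref{A:spherical}}

\begin{enumerate}
\item Order the multiplicities so that $a_1=2$ and $a_2\in\{2,3\}$. Fix a regular fibre of maximal twisting $-n$. In its complement make the singular fibres Legendrian, stabilize them many times, and remove their standard neighbourhoods. The slopes $s_i>\rho_i$ of the remaining manifold $N$ are as close to $\rho_i$ as we wish.

By Lemma \ref{L:core} we have $k_i/n>\rho_i$, and so $k_i/n-\rho_i\ge1/(na_i)$. Summing gives
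\[
e(M)\le\frac1n\Bigl(1-\sum\frac1{a_i}\Bigr)<0 .
\]
We may therefore assume that $\sum s_i<0$ and $\lceil s_i\rceil=\lceil\rho_i\rceil$. Then $\sum\lceil s_i\rceil\le e(M)+3-\sum1/a_i<2$, so $n=1$ by part 2 of the lemma. Thus $M$ is the union of a core $C$ and three solid tori $V_i$ with integer slopes $k_i$. Here $\sum k_i=1$, and $k_i=\lceil\rho_i\rceil$ for $i=1,2$.

\item Call $w$ the \textit{width} of a boundary layer of $V_i$ with slopes $[k_i-w,k_i]$. It suffices to find monochrome boundary layers of a common sign and total width greater than $1$. Indeed, their union with $C$ then has negative sum of slopes. By Assertion \ref{A:recognition} it is a block $P(s')$, and its complement consists of three solid tori.

Put $d_i=k_i-\rho_i\ge1/a_i$. If $d_i=1/a_i$, then $V_i$ is a standard neighbourhood. By (F4) it has monochrome boundary layers of \textit{either} sign, with widths arbitrarily close to $1/a_i$. This applies to $V_1$. If $d_i>1/a_i$, then by (F3) the solid torus $V_i$ has a boundary layer of width $1/a_i$. This layer is a basic slice, so it is monochrome.

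\item Suppose that $d_2=1/a_2$. Choose a layer in $V_3$ as in step 2, and layers of the same sign in $V_1$ and $V_2$. The total width can be made arbitrarily close to $\sum1/a_i>1$.

Otherwise $a_2=3$ and $d_2=\frac23$. Then $V_2$ is the union of a basic slice $[k_2-\frac12,k_2]$ and a standard neighbourhood. Stabilizing with the sign of this slice gives monochrome layers with widths close to $\frac23$. Choose the same sign in $V_1$, and no layer in $V_3$. The total width is close to $\frac23+\frac12>1$.
\end{enumerate}
Assertion \ref{A:spherical} is proved.

\subsection{Proof of Assertion \ref{A:nil}}

We use a theorem of H.~Wu \cite{Wu}: on a Seifert manifold over $S^2$ with three singular fibres and $\sum\lfloor\rho_i\rfloor\le-2$, no tight structure has an untwisted fibre. It applies to $M_0$.

\begin{enumerate}
\item Let $\xi$ be tight and integrable. The manifold $M_0$ has no incompressible torus, and its fibration is unique up to isomorphism. By Theorem \ref{T:main} and Remark \ref{R:main}, after a diffeomorphism $M_0=P(s)\cup V_1\cup V_2\cup V_3$, where $V_i$ has meridian $\rho_i$. As in Section \ref{S:euler}, $s_i>\rho_i$. Since $\sum s_i<0$, we have $s_1,s_2\in(\frac13,1)$.

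Extend the structure of $P(s)$ over each $V_i$ by a rotationally symmetric one whose slopes run from $\rho_i$ to $s_i$. This gives a structure $\xi_0$ defined by a connection form of positive curvature on $M_0$. It is tight, by the argument used for connection blocks. Such connection forms make up a convex set, so by Gray stability the isotopy class of $\xi_0$ does not depend on $s$. We show that $\xi$ is isotopic to $\xi_0$.

Apply Lemma \ref{L:core} to $P(s)$, and let $V_i'$ be the union of $V_i$ and the $i$-th layer. The structures $\xi$ and $\xi_0$ agree on the core and on the layers.

\item Suppose that $s_3\le-1$. Then $n=1$ and $(k_1,k_2,k_3)=(1,1,-1)$. The solid torus $V_3'$ is a standard neighbourhood for both structures. For $i=1,2$, either structure on $V_i'$ is the union of a standard neighbourhood of slope $\frac12$ and a basic slice $[\frac12,1]$. By (F3) this slice can be chosen to contain the non-trivial layer $[s_i,1]$, or to lie in it. So its sign is the sign of that layer, and is the same for $\xi$ and $\xi_0$. By (F2) and (F4) the two structures are isotopic.

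\item Suppose that $s_3=w-1$ with $w>0$. The open interval $J=(s_1,1-s_2)\subset(\frac13,\frac23)$ has length greater than $w$. Let $j/m$ be the fraction of least denominator in $J$. We claim that $w<1/m$.

For $m=2$ this holds because $w<\frac13$. For $m>2$, the interval $J$ lies between the two Farey parents of $j/m$. Their denominators $b,b'$ satisfy $b+b'=m$. Both are at least $2$, since $1/m$ and $1-1/m$ do not lie in $J$. Hence $w<1/(bb')\le1/m$.

It follows that $\sum\lceil ms_i\rceil\le j+(m-j)+(1-m)=1$, whereas $\sum\lceil s_i\rceil=2$. By Lemma \ref{L:core} we have $1<n\le m$ and $k_3/n=-1+1/n>s_3$. So either structure on $V_3'$ is the union of a standard neighbourhood of slope $-1$, chosen inside $V_3$, and a basic slice $[-1,-1+1/n]$. This slice contains the non-trivial third layer, which fixes its sign.

Thus, after an isotopy supported in $V_3'$, we have $\xi=\xi_0$ on $P(s)\cup V_3$. Replace $V_3$ by a thin invariant neighbourhood of the singular fibre. Its slope is close to $-\frac43$, and we are in the situation of step 2.
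\end{enumerate}
The structure $\xi_0$ has a frame, so it is integrable. Assertion \ref{A:nil} is proved.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
manifold & integrable tight structures\\
\hline\hline
finite fundamental group & all\\
\hline
$S^1\times S^2$, torus bundles & all\\
\hline
connected sums of the above & all\\
\hline
Seifert, orientable hyperbolic base, $e\ge0$ & those with an untwisted fibre\\
\hline
$-\Sigma(2,3,6m-1)$, $m\ge2$ & none\\
\hline
the Nil manifold $M_0$ & only $\xi_0$\\
\hline
\end{tabular}
\caption{Explicit cases of Theorem \ref{T:main}.}\label{Tab}
\end{table}

\end{document}
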